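\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Sharp bounds for the Hodge numbers of Landau--Ginzburg threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mirror symmetry, Hodge theory, degenerations of K3 surfaces}

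\begin{abstract}
Harder gave formulas for the Hodge numbers $f^{p,q}$ of a Landau--Ginzburg threefold with a type III compactification. Under the same hypotheses, we prove that $f^{1,1}\leq 52$ and $f^{2,1}\leq 175$, and that both values are attained. The first is also the maximum of $h^{2,1}$ for Fano threefolds. We end with a model whose Hodge numbers are mirror to those of no smooth projective threefold.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how large the Hodge numbers of a Landau--Ginzburg threefold with a type III compactification can be.

Mirror symmetry pairs a Fano manifold $X$ of dimension $d$ with a {\em Landau--Ginzburg model}, or {\em LG model}, which is a quasiprojective manifold $Y$ with a regular function $w$. Katzarkov, Kontsevich, and Pantev \cite{kkp17} attach to $(Y,w)$ the {\em KKP Hodge numbers} $f^{p,q}(Y,w)$, and they predict that
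\begin{equation}\label{eq:mirror}
h^{p,q}(X)=f^{d-p,q}(Y,w).
\end{equation}
In dimension 3, Harder \cite[\S1]{har} isolated a class of LG models which should contain all mirrors of Fano threefolds. A {\em type III compactification} of $(Y,w)$ is a smooth projective threefold $Z$ with a morphism $f:Z\to\PP^1$ such that $Y=f^{-1}(\C)$, $w=f|_Y$, and:
\begin{enumerate}
\item the smooth fibers of $f$ are K3 surfaces in $|-K_Z|$;
\item $D=f^*(\infty)$ is a reduced simple normal crossings divisor with rational components, and its dual complex triangulates $S^2$;
\item $h^{i,0}(Z)=0$ for $i>0$.
\end{enumerate}
Let $V$ be a smooth fiber and let $ph(Y,w)$ be the corank of $H^2(Y)\to H^2(V)$. Write $k_s+1$ for the number of components of $w^{-1}(s)$. The main theorem of \cite{har} states that $f^{3,0}=f^{0,3}=1$, that
\begin{equation}\label{eq:harder}
f^{1,1}=f^{2,2}=\sum_{s\in\C}k_s,\qquad f^{2,1}=f^{1,2}=ph(Y,w)-2+h^{2,1}(Z),
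\end{equation}
and that the other KKP Hodge numbers vanish. The diamond thus has the shape predicted by (\ref{eq:mirror}). The theorem places no upper bound on its two variable entries.

These entries have since been computed for particular constructions. Cheltsov and Przyjalkowski \cite{cp} treat the standard mirrors of Fano threefolds, and Harder and Lee \cite{hl} treat mirrors of toric complete intersections. Singular fibers have been tabulated for certain lattice polarizations of rank 19 \cite{dhnt,kt}, and deformations of LG threefolds are studied in \cite{dhkop}. For the whole class, the double cover of $Z$ branched along two smooth fibers is a K3-fibered Calabi--Yau threefold. The boundedness theorem of Engel, Filipazzi, Greer, Mauri, and Svaldi \cite{efgms} therefore shows that finitely many diamonds occur; see also \cite{xu}. We find the optimal bounds.

\begin{theorem}[Theorems \ref{thm:52} and \ref{thm:175}, Proposition \ref{prop:sharp}]\label{thm:main}
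If $(Y,w)$ admits a type III compactification, then
\[
f^{1,1}(Y,w)=f^{2,2}(Y,w)\leq 52,\qquad f^{2,1}(Y,w)=f^{1,2}(Y,w)\leq 175.
\]
Each of the two bounds is attained.
\end{theorem}

Nothing is assumed about the finite singular fibers, the Picard lattice of $V$, or the existence of a mirror. The number 52 is the largest value of $h^{2,1}$ for a Fano threefold \cite{ip}, but the bound cannot be read off from that classification. Indeed, Proposition \ref{prop:desmic} gives a model for which no smooth projective threefold satisfies (\ref{eq:mirror}). We do not determine the full set of pairs $(f^{1,1},f^{2,1})$.

\subsection*{Outline}
Section \ref{sect:back} collects facts about degenerations of K3 surfaces. In Section \ref{sect:gen} we show that a small deformation of $(Y,w)$ has only four kinds of singular fibers, and we prove a global inequality which limits how they can be combined. In Section \ref{sect:52} we count the components of a fiber by means of its Euler characteristic and obtain the first bound. In Section \ref{sect:175} we count vanishing cycles by means of an automorphic form and obtain the second. Section \ref{sect:ex} contains the examples.

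\subsection*{Conventions}
We work over $\C$. As is usual for Kulikov models, two simplices of a triangulation may share more than one face. A {\em root} is a vector of square $-2$, and $\Phi_q$ is the $q^{\mathrm{th}}$ cyclotomic polynomial. We write $\chi$ for the Euler characteristic of a space or of a line bundle.

\section{Background}\label{sect:back}

\subsection{Type III compactifications}
Fix $(Z,f)$ as above and let $t$ be the coordinate on $\C$. Let $\Omega$ be a generator of $\Omega^3_Z(\log D)$. Then $\omega=\Omega/dw$ is a nowhere vanishing 2-form on each smooth fiber. Let $H=H^2(V;\Z)$, let $P\subset H$ be the monodromy invariant sublattice, and let $L=P^\perp$. The lattice $P$ is hyperbolic of rank at most 19, and $L$ has signature $(2,20-\rank P)$.

Let $\Sigma\subset\C$ be the set of critical values. For $s\in\Sigma$, let $F_s=w^{-1}(s)$, let $T_s$ be the local monodromy on $H$, and let $d_s=\rank(T_s-1)$. By \cite[\S3]{har}, $H^*(Y,V)$ is the sum of the groups $H^*(Y_s,V)$, where $Y_s$ is a tube around $F_s$, and $h^2(Y_s,V)=k_s$. The decomposition theorem shows that $H^1(F_s;\Q)=0$, and that $H^2(F_s;\Q)\to H_\Q^{T_s}$ and $H^3(Z;\Q)\to H^3(F_s;\Q)$ are surjective. Hence
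\begin{equation}\label{eq:basic}
2f^{2,1}+2=\sum_{s\in\Sigma}\bigl(d_s+b_3(F_s)\bigr),\qquad \chi(F_s)=24+2k_s-d_s-b_3(F_s).
\end{equation}

\subsection{Limit mixed Hodge structures}\label{sect:lmhs}
We refer to \cite{sch} and \cite[\S3]{ae} for this subsection. Fix $s\in\Sigma\cup\{\infty\}$, with local coordinate $x=t-s$ or $x=1/t$. We drop the subscript $s$ when possible. Let $N$ be the logarithm of the unipotent part of $T$. We write the eigenvalues of $T$ as $e^{-2\pi i\alpha}$ with $0<\alpha\leq1$, and call the numbers $\alpha$ its {\em exponents}. A meromorphic section of the Gauss--Manin bundle has an expansion
\[
\sigma=\sum_{\beta\in\Q}x^\beta\exp\left(-\frac{N\log x}{2\pi i}\right)\sigma_\beta ,
\]
where $\sigma_\beta\in H_\C$ lies in the generalized eigenspace for $e^{-2\pi i\beta}$. Let $\HH^\beta$ and $\HH^{>\beta}$ be the lattices of sections of order $\geq\beta$ and $>\beta$. The Hodge filtration extends to them by subbundles, and taking leading coefficients gives the limit Hodge filtration. The dual of $\HH^\beta$ is $\HH^{>-1-\beta}$. A section of order $\beta$ has Hodge norm $|x|^{\beta+o(1)}$.

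At $\infty$ the order of $\omega$ is 1. At $s\in\Sigma$ it generates $w_*\omega_{Y/\C}=F^2\HH^{>-1}$ \cite{sai}, so its order is $c_s-1$ for a rational number $c_s\in(0,1]$.

If $N=0$, we say that $s$ has {\em type I} and put $\ell_s=0$. Otherwise
\[
Nv=(v,\lambda)\delta-(v,\delta)\lambda
\]
for a primitive isotropic $\delta\in L$ and some $\lambda\in(\delta^\perp/\delta)\otimes\Q$. In {\em type II}, $\lambda$ is $\ell_s>0$ times a primitive isotropic vector. In {\em type III}, $\lambda^2>0$ and we put $\ell_s=\sqrt{2\lambda^2}$. If $T$ is unipotent, then $\lambda$ is integral. A Kulikov model has $\ell$ double curves in type II and $\lambda^2$ triple points in type III \cite{fs}. In particular, $\ell_\infty\geq2$.

When $N\neq0$, the function $(\omega,\delta)$ has the same order as $\omega$. Let $y\in(\delta^\perp/\delta)\otimes\R$ be the imaginary part of $\omega/(\omega,\delta)$. With a suitable sign for $\lambda$, the nilpotent orbit theorem gives
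\begin{equation}\label{eq:orbit}
y=\tfrac{1}{2\pi}\log(1/|x|)\,\lambda+y_0+o(1),
\end{equation}
where $(y_0,\lambda)>0$ in type II. We will twice use the following form of the maximum principle.

\begin{lemma}\label{lem:max}
Let $u\not\equiv-\infty$ be subharmonic on $\C\setminus\Sigma$. If $u\leq(\gamma_s+o(1))\log|x|$ near each $s\in\Sigma\cup\{\infty\}$, then $\sum\gamma_s\leq0$.
\end{lemma}
\begin{proof}
Otherwise, for small $\varepsilon>0$, the function $u-\sum_{s\in\Sigma}(\gamma_s-\varepsilon)\log|t-s|$ tends to $-\infty$ at every puncture.
\end{proof}

\subsection{Kulikov surfaces}
Let $X=\bigcup X_i$ be the central fiber of a type III Kulikov model. Let $C_{ij}\subset X_i$ be its double curves, indexed by oriented edges of the dual complex. The cycle $C_i=\sum_jC_{ij}$ is anticanonical in $X_i$, and $C_{ij}^2+C_{ji}^2=-2$. A collection of classes $\beta_i\in\Pic(X_i)_\Q$ is {\em numerically Cartier} if $\beta_i\cdot C_{ij}=\beta_j\cdot C_{ji}$ for all edges.

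\begin{lemma}\label{lem:rr}
Let $\beta$ be numerically Cartier, and let $p_{ij}\in\Q$ satisfy $p_{ij}+p_{ji}=1$. Suppose that the classes $\xi_i=\beta_i+\sum_jp_{ij}C_{ij}$ are integral. Let $p_\triangle$ be the sum of the $p_{ij}$ around a positively oriented triangle $\triangle$. Then
\[
\sum_i\chi(X_i,-\xi_i)=2+\frac12\sum_i\beta_i^2+\frac12\sum_\triangle(p_\triangle-1)(2-p_\triangle).
\]
\end{lemma}
\begin{proof}
We have $\chi(-\xi_i)=1+\frac12\xi_i(\xi_i-C_i)$. In $\sum\xi_i(\xi_i-C_i)$, the terms linear in $\beta$ cancel. The self-intersections along an edge of weight $p$ give $p(1-p)$ for each of its two triangles. The corner of a triangle between edges of weights $p$ and $p'$ gives $p+p'-2pp'-1$. So each triangle contributes $(p_\triangle-1)(2-p_\triangle)-1$ in total. Finally, the number of vertices is 2 plus half the number of triangles.
\end{proof}

\section{The singular fibers of a general LG model}\label{sect:gen}

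\subsection{Deformations}
The locally trivial deformations of $(Z,D)$ are unobstructed \cite[\S4.3]{kkp08}. Since $H^1(\OO_Z)$, $H^2(\OO_Z)$ and $H^1(\OO_Z(D))$ vanish, small deformations are projective, and $\Omega$ and $w$ extend to them. They are again type III compactifications. They have the same KKP Hodge numbers, because these are determined by the Betti numbers of $(Y,V)$. We thus obtain a family of quadruples $(Z,D,\Omega,w)$ over a polydisc $B$, whose Kodaira--Spencer map at each point surjects onto $\mathbb{H}^1$ of the complex
\[
\mathscr{K}=\bigl[\,T_Z(-\log D)\longrightarrow\OO_Z\oplus\OO_Z(D)\,\bigr],\qquad\xi\longmapsto(\mathrm{div}_\Omega\,\xi,\ \xi w).
\]

Pass to an open subset of $B$ on which the critical values are distinct holomorphic functions and the singular fibers form topologically trivial families. Then choose a point at which each of the countably many functions $(\omega_\beta,\eta)$, for $s\in\Sigma$, $\beta\in\Q$ and $\eta\in H$, vanishes only if it vanishes identically. We call the corresponding model {\em general}. {\em In Sections \ref{sect:gen}--\ref{sect:175} we assume that $(Y,w)$ is general.} For a tangent vector $v$ to $B$, let $\partial_v\omega$ be obtained by differentiating the coefficients $\omega_\beta$ at $s$.

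\begin{lemma}\label{lem:key}
Let $s\in\Sigma$. Every germ $\sigma\in F^1\HH^{>-1}$ at $s$ satisfies
\begin{equation}\label{eq:key}
\sigma\equiv\partial_v\omega+a\,\omega+a'x\,\partial_t\omega+a''\partial_t\omega\pmod{\HH^0}
\end{equation}
for some tangent vector $v$ and constants $a,a',a''$.
\end{lemma}
\begin{proof}
Extend the bundle $F^1$ to a sheaf $\mathscr{F}$ on $\PP^1$, with stalks $F^1\HH^{>-1}+\OO\,\partial_t\omega$ on $\Sigma$ and $F^1\HH^1$ at $\infty$. We first show that each global section of $\mathscr{F}$ is a derivative $\nabla_v\omega$, taken at fixed $t$.

Over $\PP^1\setminus\Sigma$, contraction with $\omega$ identifies $\mathscr{K}$ with the relative logarithmic complex $[\Omega^1\to\Omega^2](-D)$. Thus $R^1f_*\mathscr{K}=\mathscr{F}$ there, and the class of $v$ maps to $\pm\nabla_v\omega$. Over $\C$, contraction with $\Omega$ identifies $\mathscr{K}$ with
\[
[\Omega_Y^2\to\Omega^3_Y\oplus\Omega^3_Y\partial_t],\qquad\eta\mapsto d\eta-(dw\wedge\eta)\partial_t.
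\]
This is the second step of the Hodge filtration on the complex computing the $\mathscr{D}$-module direct image of $\OO_Y$. By Saito \cite[\S3.2, \S5.3]{sai}, that direct image is strict, and its middle cohomology is the sum of a minimal extension and modules supported on $\Sigma$. Moreover, the second step of the filtration on the minimal extension is $F^1\HH^{>-1}+\partial_tF^2\HH^{>-1}$. So $R^1f_*\mathscr{K}$ surjects onto $\mathscr{F}$, with kernel supported on $\Sigma$. As $R^0f_*\mathscr{K}=0$, the map $\mathbb{H}^1(\mathscr{K})\to H^0(\mathscr{F})$ is surjective.

Let $\mathscr{G}\subset\mathscr{F}$ be obtained by replacing the stalk at $s$ with $F^1\HH^0+\OO\omega+\OO\partial_t\omega$. Since $\nabla_v\omega-\partial_v\omega$ is a constant multiple of $\partial_t\omega$, it suffices to show that $H^1(\mathscr{G})=0$. If not, Serre duality gives a nonzero map $\mathscr{G}\to\Omega^1_{\PP^1}$. This map kills the global sections $\omega$ and $\partial_t\omega$. It therefore has the form $(\xi,\cdot)\,dt$, where $\xi$ is a section of $\Gr^1_F$ in the kernel of the Higgs field. By Griffiths' curvature formula, $\log|\xi|$ is subharmonic. By duality of lattices, $\xi$ has order $>-1$ at $s$, order $\geq0$ at the other points of $\Sigma$, and order $\geq1$ at $\infty$. This contradicts Lemma \ref{lem:max}.
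\end{proof}

\begin{proposition}\label{prop:kinds}
Each $s\in\Sigma$ has $b_3(F_s)=0$ and is of one of the following kinds.
\begin{enumerate}[\rm(a)]
\item $c=1$, the type is I, and $d\leq1$.
\item $c=1$, the type is II or III, $T$ is unipotent, $d=2$, and $\ell\geq1$.
\item $c=1-1/q$ with $q\in\{3,4,6\}$, the type is I, and $d=2$.
\item $c=1/q$ with $q\geq2$. There are $d$ exponents other than 1, and they lie in $[1/q,1-1/q]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Gr^2_FH^3(Y)=H^1(T_Z(-\log D))$, the space $F^2H^3(Y)$ is spanned by $[\Omega]$ and its first derivatives along $B$. The restriction of $[\Omega]$ to $F_s$ vanishes identically on $B$, so $F^2H^3(F_s)=0$. But $H^3(F_s)$ is a quotient of $H^3(Z)$, hence pure of weight 3. So it vanishes.

If $c=1$ and $N=0$, then all terms on the right of (\ref{eq:key}) but the last lie in $\HH^0$. So at most one exponent differs from 1, which gives (a).

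Otherwise $\partial_t\omega\notin\HH^{>-1}$, so $a''=0$ and $F^1\HH^{>-1}\subset\HH^{c-1}$. As $\Gr_F^1$ is self-dual, its exponents lie in $[c,1-c]\cup\{1\}$. For $c=1$ this gives (b). Suppose that $c<1$ has denominator $q$. The exponents of $\Gr^2_F$ and $\Gr^0_F$ are $c$ and $1-c$, so $N$ vanishes on the generalized eigenspace for 1. By rationality, $1/q$ is an exponent. Hence either $c=1/q$, which gives (d), or $c=1-1/q>1/2$. In the last case all exponents of $\Gr^1_F$ equal 1, which gives (c).
\end{proof}

\begin{proposition}\label{prop:periods}
Let $\eta\in H$ satisfy $T_s\eta\neq\eta$ and $(\omega_{c-1},\eta)=0$, and suppose that its $T_s$-orbit spans a negative definite space. Then $(\omega,\eta)$ is not identically zero. If $c<1$, its order at $s$ is at most $-1/2$.
\end{proposition}
\begin{proof}
We have $N\eta=0$. Since $\eta$ is real, it has a nonzero eigencomponent $\eta_\alpha$ of exponent $\alpha\leq1/2$. This component lies in the limit $F^1$, and $(\eta_\alpha,\eta)\neq0$. Choose $\sigma\in F^1\HH^{\alpha-1}$ with leading coefficient $\eta_\alpha$, and pair (\ref{eq:key}) with $\eta$. The last term drops out if $c<1$ or if $(\omega,\eta)\equiv0$. If $(\omega_{\alpha-1},\eta)$ vanished, it would vanish identically on $B$, and the right side would have no term in $x^{\alpha-1}$. This is a contradiction.
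\end{proof}

\subsection{A global inequality}
Horoballs have been used to bound multiplicities of curves at cusps, for instance by Bakker and Tsimerman \cite{bt}. In our setting the horoballs overlap. We handle this with a version of the canonical filtration of a Euclidean lattice \cite{gra}.

\begin{proposition}\label{prop:cusp}
We have
\[
\sum_{s\in\Sigma}\left(1-c_s+\frac{\ell_s}{4\pi}\right)\leq1-\frac{\ell_\infty}{4\pi}\leq1-\frac1{2\pi}.
\]
\end{proposition}
\begin{proof}
Each point $[\omega]$ of the period domain of $L$ defines a Hodge norm on $L$, with $|(v,v')|\leq|v||v'|$. Below, $\delta$ runs over primitive isotropic vectors up to sign, and $J$ runs over primitive isotropic planes. Put
\[
r_\delta=1/|\delta|,\qquad a_J=1/\mathrm{covol}(J),\qquad b_{J,\delta}=r_\delta^2/a_J\quad(\delta\in J).
\]
Normalize $(\omega,\delta)=1$ and let $y$ be as in Section \ref{sect:lmhs}. Then $r_\delta^2=(\omega,\bar\omega)/4=y^2/2$, and $b_{J,\delta}=|(y,\delta')|$ if $\delta,\delta'$ is a basis of $J$. Thus $b_{J,\delta}$ is linear in $y$, while $r_\delta$ and $a_J$ are concave. Also $r_\delta r_{\delta'}\leq a_J$ for distinct $\delta,\delta'\in J$.

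Let $r_J=\max_{\delta\in J}r_\delta$, and call $J$ {\em dominant} if $a_J>\max(1,r_J)$. We need three facts.
\begin{enumerate}[--]
\item {\em A dominant $J$ contains every $\delta$ with $r_\delta>1$.} An isotropic vector outside $J$ pairs nontrivially with $J$, and the shortest vector of the dual lattice of $J$ has length $a_J/r_J>1$.
\item {\em At most one plane is dominant.} If $J\cap J'=0$, then the pairing between $J$ and $J'$ is nondegenerate, so $a_Ja_{J'}\leq1$. If $J\cap J'=\Z\delta$, then generators of $J/\delta$ and $J'/\delta$ pair nontrivially, and their lengths are $r_\delta/a_J$ and $r_\delta/a_{J'}$.
\item {\em If no plane is dominant, then at most one $\delta$ has $r_\delta>1$.} Two such vectors would be orthogonal and would span a dominant plane.
\end{enumerate}
Let $\phi(r)=\log r+1-r$ for $r\geq1$ and $\phi(r)=0$ for $r\leq1$. Define a monodromy invariant function by the locally finite sum
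\[
\psi=\sum_\delta2\phi(r_\delta)+\sum_{J\text{ dominant}}\psi_J,\qquad\psi_J=\phi(a_J)+\sum_{\delta\in J}\bigl(\phi(b_{J,\delta})-2\phi(r_\delta)\bigr).
\]
On the boundary of the region where $J$ is dominant, both $\psi_J$ and $d\psi_J$ vanish. This is clear if $a_J=1\geq r_J$. If $a_J=r_J=r_\delta>1$, then $b_{J,\delta}=a_J$, and $\psi_J$ agrees to first order with $-(\sqrt{a_J}-\sqrt{b_{J,\delta}})^2$. Hence $\psi$ is locally $C^{1,1}$.

Let $u=\psi-\log(\omega,\bar\omega)$. Outside a closed set of measure zero, and up to pluriharmonic functions, $u$ is locally one of
\[
-\log(\omega,\bar\omega),\qquad-2r_\delta,\qquad-a_J-\log b_{J,\delta},\qquad-a_J-b_{J,\delta}.
\]
Each of these is convex in $y$, so $u$ is plurisubharmonic.

The function $\phi$ is concave in $\log r$, so $\psi\leq2\phi(r_\delta)\leq0$ for all $\delta$. Also $\psi\leq\phi(a_J)$ when $J$ is dominant. Near a type II point, the plane spanned by $\delta$ and $\lambda$ is dominant. In all types, (\ref{eq:orbit}) now gives $\psi\leq(\ell_s/2\pi+o(1))\log|x|$. Apply Lemma \ref{lem:max} to $u(\omega(t))$, with $\gamma_s=2(1-c_s)+\ell_s/2\pi$ for $s\in\Sigma$ and $\gamma_\infty=-2+\ell_\infty/2\pi$.
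\end{proof}

\section{The components of the singular fibers}\label{sect:52}

\subsection{The bound on $f^{1,1}$}
This section proves the following result.

\begin{theorem}\label{thm:52}
Every $s\in\Sigma$ satisfies
\begin{equation}\label{eq:local}
k_s\leq63(1-c_s)+5\ell_s.
\end{equation}
Consequently $f^{1,1}(Y,w)\leq52$.
\end{theorem}

The last assertion follows from (\ref{eq:harder}) and Proposition \ref{prop:cusp}, since $5<63/4\pi$ and $63(1-1/2\pi)<53$. We fix $s$ for the rest of the section.

\subsection{The Euler characteristic of a fiber}
Make a base change $x=\tau^n$, with $n$ sufficiently divisible. Its Galois group $G$ is generated by $g:\tau\mapsto e^{2\pi i/n}\tau$. Toroidal semistable reduction \cite{kkms} is $G$-equivariant, and distinct components in one $G$-orbit are disjoint. Run the equivariant semistable minimal model program \cite[\S2.2, Ch.~7]{km}. We get a terminal model $\mathscr{X}$ with trivial canonical class, such that $(\mathscr{X},\mathscr{X}_0)$ is dlt and the same disjointness holds. The components of $\mathscr{X}_0$ are therefore $\Q$-Cartier, hence Cartier \cite[Lemma 5.1]{kaw}. So $\mathscr{X}$ is a Kulikov model, except that $\mathscr{X}_0$ may have rational double points off its double locus. These have a small analytic resolution, as $T^n$ is unipotent. We have
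\begin{equation}\label{eq:form}
\Omega=x^c\,\omega_0\wedge dx/x,
\end{equation}
where $\omega_0$ generates the relative dualizing sheaf.

We use Batyrev's stringy Euler number \cite{bat99}. For a $G$-stable constructible set $A\subset\mathscr{X}_0$, take a log resolution $\pi$ of $\mathscr{X}/G$, with central components $E_i$ and open strata $E_I^\circ$. Put
\[
e(A)=\sum_I\chi\bigl(E_I^\circ\cap\pi^{-1}(A/G)\bigr)\prod_{i\in I}\frac1{1+\ord_{E_i}\Omega}.
\]
This is additive, and it is invariant under pullback by proper birational morphisms. As $Y$ is smooth and $\Omega$ has no zeros on it, $e(\mathscr{X}_0)=\chi(F_s)$. Let $e_0$ be the value of $e$ on the double locus.

For a quasi-unipotent rational operator $S$ on a space of dimension $m$, sum over its exponents to define
\[
\Lambda(S)=\sum6\alpha(1-\alpha),\qquad r(S)=m-\Lambda(S).
\]
We extend $r$ to graded spaces by alternating sums, and let $r(A)$ be its value on $H_c^*(A)$ with the action of $g$. An orbit of length $m$ has $r=1/m$. Suppose that such an orbit lies on exactly $j$ components and contains no rational double point. A toric resolution shows that its value of $e$ is the order $n/m$ of the stabilizer, divided by the product $(nc)^j$ of the log discrepancies. For a set $A$ of such points we get
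\begin{equation}\label{eq:toric}
e(A)=n\,r(A)/(nc)^j.
\end{equation}

Let $R\subset H$ be the root system of vanishing cycles of the rational double points. For $\eta\in R$, let $\alpha(\eta)-1$ be the order of $(\omega,\eta)$. Then $\alpha(\eta)>c$. For $z>0$, let $R_z=\{\eta\in R:\alpha(\eta)>1/z\}$. Let $T_z$ be the product of $T$ with an element of the Weyl group of $R_z$, chosen so that $T_z$ preserves a Weyl chamber of $R_z$. It is an isometry of $H$, well defined up to conjugacy, and it agrees with $T$ on $R^\perp$.

\begin{proposition}\label{prop:euler}
We have
\[
\chi(F_s)=e_0+\int_0^{1/c}\bigl(24-\Lambda(T_z)\bigr)\,dz.
\]
If $c<1$, then $T_z=T$ for $z\leq2$.
\end{proposition}
\begin{proof}
For $c<1$ and $z\leq2$, Proposition \ref{prop:periods} shows that $T$ fixes $R_z$ pointwise. This proves the second assertion.

Let $O$ be an orbit of rational double points, and let $M$ be the union of their Milnor fibers. We claim that
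\begin{equation}\label{eq:rdp}
e(O)=\int_0^{1/c}r\bigl(T_z\mid H^*(M)\bigr)\,dz.
\end{equation}
This is a local statement. We prove it for any exponent $c>0$ in (\ref{eq:form}), by induction on the Milnor number.

Near a point of $O$, write $\mathscr{X}$ as a pullback $\varphi+\sum a_i(\tau)m_i=0$ of the weighted homogeneous semiuniversal deformation of the singularity $\varphi=0$. This can be done equivariantly for the stabilizer \cite{rim}, whose action we may take to commute with that of $\C^*$. Let $\kappa=\min\ord(a_i)/\mathrm{wt}(a_i)$, which is an integer after a further base change. Blow up with weight 1 for $\tau$, and with $\kappa$ times the given weights for the other three coordinates.

Let $C$ be the intersection of the exceptional locus with the strict transform of $\mathscr{X}_0$, and let $E$ be the rest of the exceptional locus. Each component of $E$ is a noncentral fiber of the semiuniversal family. Along $E$, (\ref{eq:form}) holds with some exponent $c'>c$. Periods identify the base of the semiuniversal family with the Cartan algebra modulo the Weyl group, and the singularities of a fiber are given by the roots of period zero \cite{slo}. So every root over $O$ has $\alpha(\eta)\geq c'$, and the singularities of $E$ are given by the proper subsystem where $\alpha(\eta)>c'$. By (\ref{eq:toric}), induction, and additivity of Lefschetz numbers,
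\[
e(E)=\int_0^{1/c'}r\bigl(T_z\mid H^*(M)\bigr)\,dz.
\]

To find $e(C)$, perform the same blow-up on the constant family $\varphi=0$. As stacks, both blow-ups are smooth along $C$, with normal crossings central fibers, the same abelian stabilizers and the same log discrepancies. So they give the same $e(C)$. Let $r_0$ be the value of $r$ on the minimal resolution of the singularities in $O$. The constant family has an equivariant crepant resolution, so (\ref{eq:toric}) gives $r_0/c=e(C)+r_0/c'$. The action on the minimal resolution preserves a chamber and agrees with $T$ modulo the Weyl group. Hence $r_0=r(T_z\mid H^*(M))$ for $z>1/c'$, which proves (\ref{eq:rdp}).

Finally, the double locus contributes zero to the Lefschetz numbers of the powers of $T$, since the local Milnor fibers are tori on which the stabilizers act by translations. Add (\ref{eq:rdp}) over all orbits to (\ref{eq:toric}) for the smooth locus of $\mathscr{X}_0$. The result is the integral of $r(T_z\mid H^*(V))=24-\Lambda(T_z)$.
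\end{proof}

\subsection{The double locus}
In type II, $e^{2\pi ic}$ is an eigenvalue of $T$ on the plane $\mathrm{im}\,N$, so its order is $1,2,3,4$ or $6$. In type III, it is the eigenvalue on $\delta$, so $c$ is $1$ or $1/2$. Accordingly, $g$ preserves or reverses the orientation of the dual complex $\Gamma$ of $\mathscr{X}_0$.

\begin{proposition}\label{prop:double}
In type II we have $e_0\leq12\ell(1-c)/c$. In type III we have $e_0\leq\ell^2/2$ if $c=1$, and $e_0\leq6+4\ell^2$ if $c=1/2$.
\end{proposition}

The last case needs three lemmas. In them we assume that the type is III and $c=1/2$, so that $T^2$ is unipotent and $T$ fixes $R$. Let $X=\bigcup X_i$ be obtained from $\mathscr{X}_0$ by minimally resolving its rational double points. Put $h=g^2$ and $\epsilon=2/n<1$. We call $X_i$ {\em inert} if $h$ is the identity on it.

\begin{lemma}\label{lem:trivial}
The element $h$ acts trivially on $\Gamma$ and on each $\Pic(X_i)$.
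\end{lemma}
\begin{proof}
Let $X^\circ$ be the complement of the double locus. The Euler characteristic of its $h$-fixed locus is the Lefschetz number of $T^2$, which is $24=\chi(X^\circ)$.

Suppose that $h$ acts nontrivially on $\Gamma$. It is then a rotation, and its two fixed points are vertices by the disjointness of orbits. On the two corresponding components, the fixed points of $h$ lie in $X^\circ$. They are isolated with eigenvalues $\zeta,\zeta^{-1}$, since $h$ preserves $\omega_0$. The holomorphic Lefschetz formula $\sum|1-\zeta|^{-2}=1$ allows at most four on each component. This is a contradiction.

So $h$ preserves all strata. Comparing Euler characteristics gives $\sum_i\mathrm{tr}(h\mid\Pic X_i)=\sum_i\rank\Pic X_i$, and the lemma follows.
\end{proof}

Let $\theta_{ij}\in\epsilon\Z/\Z$ be the weight of $h$ on $C_{ij}$, measured at the triple point to the left of the edge $ij$. Then $\theta_{ji}=-\theta_{ij}$, and the weights around each positively oriented triangle add up to $\epsilon$. Linearize a line bundle on $X_i$ and follow its weights around the cycle $C_i$. This shows that
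\begin{equation}\label{eq:balance}
\sum_j\theta_{ij}\,(C_{ij}\cdot\mathscr{L})=0\quad\text{in }\Q/\Z,\qquad\text{for all }\mathscr{L}\in\Pic(X_i).
\end{equation}
If two consecutive curves of $C_i$ have weight zero, then $X_i$ is inert. No two adjacent components are inert.

\begin{lemma}\label{lem:pick}
There are exactly $2+2\lambda^2$ inert components.
\end{lemma}
\begin{proof}
Lift the $\theta_{ij}$ to $p_{ij}\in[0,1]$ with $p_{ij}+p_{ji}=1$, taking $p_{ij}=0$ if $X_i$ is inert. By (\ref{eq:balance}), the class $\xi_i=\sum_jp_{ij}C_{ij}$ is integral. If $X_i$ is inert, then $\chi(-\xi_i)=1$.

We claim that $\chi(-\xi_i)=0$ otherwise. A curve with coefficient 0 has neighbors with coefficients in $(0,1)$, so it has degree 1 against $\xi_i$. Changing its coefficient to 1 does not change $\chi(-\xi_i)$. We may therefore assume that all $p_{ij}<1$. Then $H^0(-\xi_i)=H^2(-\xi_i)=0$, because $\xi_i$ and $C_i-\xi_i$ are nonzero effective $\Q$-divisors. Moreover, $\OO(-\xi_i)$ is a summand of the structure sheaf of a normal cyclic cover branched along $C_i$. A toroidal resolution of this cover has an anticanonical divisor made of cycles of rational curves, so its components are rational. Hence $H^1(-\xi_i)=0$, which proves the claim.

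The value $p_\triangle=\epsilon$ would force two consecutive edges of $\triangle$ to have $p_{ij}=p_{jk}=0$. Then $X_j$ would be inert, and so $p_{ij}=1$. Thus $p_\triangle\in\{1+\epsilon,2+\epsilon\}$, which means that $(p_\triangle-1)(2-p_\triangle)=\epsilon^2-\epsilon(2p_\triangle-3)$. There are $n^2\lambda^2$ triangles, and the mean of $p_\triangle$ is $3/2$. Now apply Lemma \ref{lem:rr} with $\beta=0$.
\end{proof}

By Lemma \ref{lem:trivial}, $g$ acts on $\Gamma$ as an orientation reversing involution. Its fixed locus is either empty or a circle of edges. On the double curve of such an edge, $g$ exchanges the two triple points, so $h$ is the identity.

\begin{lemma}\label{lem:straight}
Let $C,C'\subset X_i$ be the curves of two consecutive edges of the fixed circle. Then $h$ has opposite weights on the normal bundles of $C$ and $C'$ in $X_i$.
\end{lemma}
\begin{proof}
This is clear if $h^2=1$ on $X_i$, so assume otherwise. Since $g$ reflects the cycle $C_i$, the curves $C$ and $C'$ are the only $g$-invariant divisors over $X_i$ along which $\omega_0$ has a pole. The statement is therefore birational. We replace $(X_i,C_i)$ by a $G$-minimal surface $S$ with an anticanonical cycle $\partial S$. Relation (\ref{eq:balance}) still holds, and $\theta(gA)=-\theta(A)$ for each component $A$ of $\partial S$. Choose $A$ with $2\theta(A)\neq0$. Then $gA\neq A$.

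We claim that the components of $\partial S$ are linearly dependent in $\Pic(S)$. This is clear if $g$ acts trivially on $\Pic(S)$. Otherwise there are two cases.

Suppose that $S$ is a del Pezzo surface and $g$ acts as $-1$ on $K_S^\perp$. Integrality forces $K_S^2\leq2$ or $S=\PP^1\times\PP^1$. In the first case $h=1$, as it acts trivially on $\Pic(S)$, and this is excluded. In the second case, independence would give $\partial S=A+gA$. Then both curves have class $(1,1)$, a contradiction.

Suppose that $S$ is a conic bundle with singular fibers, and that $g$ exchanges the components of each of them. There are at least two singular fibers, since the reflection exchanging a single pair of components is not integral. If $\partial S$ contains two fibers, the claim holds. If not, some singular fiber has no component in $\partial S$. Applying (\ref{eq:balance}) to its components shows that $\theta$ vanishes on the horizontal part of $\partial S$. So $A+gA$ is a singular fiber, and (\ref{eq:balance}) with $\mathscr{L}=A$ gives $2\theta(A)=0$. This contradiction proves the claim.

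After blowing up nodes of $\partial S$, the surface $S$ is obtained from a toric surface by blowing up smooth points of the boundary \cite[Proposition 1.3]{ghk}. The automorphism $h$ descends to an element of the torus. If no points are blown up, then $g$ acts on the fan by a reflection. Thus $C$ and $C'$ correspond to opposite rays, and we are done. Otherwise, the claim shows that all the points lie on the divisors of two opposite rays $\pm u$. Then $h$ lies in $u(\C^*)=\mathrm{Aut}^0(S,\partial S)$. The element $g$ normalizes this group and commutes with $h$, which has order greater than 2. So $g$ centralizes $u(\C^*)$ and fixes the divisors of $\pm u$. These are therefore $C$ and $C'$, and their weights are opposite.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
In type II there are $n\ell$ elliptic double curves. If $g$ preserves each of them, then it has eigenvalues $e^{\pm2\pi ic}$ on $H^1$, and each curve has $r=12c(1-c)$. Otherwise $g$ exchanges them in pairs. The contribution per curve is then $0$ for $c=1$ and $6c(1-2c)$ for $c\leq1/2$, which is no larger. Now use (\ref{eq:toric}).

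In type III there are $n^2\lambda^2$ triple points. An orbit of open double curves has $r=0$ unless an element of the stabilizer exchanges the two ends. Such an element reverses the orientation of $\Gamma$. For $c=1$, (\ref{eq:toric}) therefore gives $e_0\leq\lambda^2=\ell^2/2$.

Let $c=1/2$, and let $b$ be the number of edges of the fixed circle. Each has $r=3/2$, and the triple points form orbits of length 2. So $e_0=3\epsilon b+2\lambda^2$. The two normal weights of $h$ along a double curve of the circle add up to $\epsilon$. By Lemma \ref{lem:straight}, the normal weight thus changes by $\epsilon$ at each step around the circle. Hence exactly $\epsilon b$ components on the circle are inert. Lemma \ref{lem:pick} gives $e_0\leq6+8\lambda^2=6+4\ell^2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:52}}
We have $2k=\chi(F_s)-24+d$ by (\ref{eq:basic}). A factor $\Phi_m$ of the characteristic polynomial contributes $\deg\Phi_m-\frac1m\prod_{p\mid m}(1-p)$ to $\Lambda$. For $m=2,3,4,5,6$, this equals $\frac32,\frac83,\frac94,\frac{24}5,\frac53$. It is at least $\frac32$ for every $m\geq2$. We apply Propositions \ref{prop:euler} and \ref{prop:double} to the four kinds in Proposition \ref{prop:kinds}.

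In case (a), $2k\leq1$, so $k=0$. In case (b), $k\leq1+\ell^2/4$. This is at most $5\ell$, since $1\leq\ell\leq4\pi-2$ by Proposition \ref{prop:cusp}. In case (c), $\chi(F_s)\leq32$, so $k\leq5<63/6$.

In case (d), Proposition \ref{prop:cusp} gives $q\leq6$ and $\ell\leq4\pi/q-2$. We have
\begin{equation}\label{eq:count}
2k=24(q-1)-\bigl(2\Lambda(T)-d\bigr)-\int_2^q\Lambda(T_z)\,dz+e_0.
\end{equation}
Each exponent $\alpha\neq1$ of $T$ lies in $[\frac16,\frac56]$, so it contributes at least $\frac23$ to $2\Lambda(T)-d$. The space $R^\perp$ contains the vectors $N^j\omega_{c-1}$ and their conjugates. So the characteristic polynomial of every $T_z$ is divisible by $\Phi_q$ in type I and by $\Phi_q^2$ in type II, if $q\geq3$. If $q=2$, it is divisible by $\Phi_2^2$, $\Phi_2^4$ and $\Phi_2^3$ in types I, II and III. Keeping only these factors in (\ref{eq:count}) gives the following upper bounds for $2k$.
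\[
\begin{array}{c|ccc|c|c}
q&\text{type I}&\text{type II}&\text{type III}&\text{range of }\ell&126(1-c)+10\ell\\\hline
2&20&16+12\ell&24+4\ell^2&\ell<4.29&63+10\ell\\
3&42&36+24\ell&&\ell<2.19&84+10\ell\\
4&65&58+36\ell&&\ell<1.15&94.5+10\ell\\
5&76&&&\ell=0&100.8
\end{array}
\]
Each bound is less than the entry in the last column, so (\ref{eq:local}) holds for $q\leq5$.

For $q=6$ we must show that $k\leq52$. In type I, the characteristic polynomial of $T_z$ is not $\Phi_6\Phi_1^{20}$. Otherwise, as $\Phi_6(1)=1$, the kernel of $\Phi_6(T_z)$ would be an orthogonal summand of $H$. It would be even, unimodular and positive definite of rank 2, which is impossible. So there is a further factor $\Phi_m$ with $m\geq2$. It contributes at least $\frac32$ to $\Lambda(T_z)$, and for $T$ itself at least $\frac43$ to $2\Lambda(T)-d$. Hence
\[
2k\leq120-\tfrac83-4\left(\tfrac53+\tfrac32\right)<105.
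\]
In type II we have $0<\ell<0.1$, so $6\lambda$ is not integral. Therefore $T_z^6$ is not unipotent, and again there is a further factor. Hence
\[
2k\leq120-\tfrac83-4\left(\tfrac{10}3+\tfrac32\right)+60\ell<104.
\]
This completes the proof.\qed

\section{The number of vanishing cycles}\label{sect:175}

\subsection{The bound on $f^{2,1}$}
By (\ref{eq:basic}) and Proposition \ref{prop:kinds}, we have $2f^{2,1}+2=\sum d_s$.

\begin{theorem}\label{thm:175}
We have $\sum_{s\in\Sigma}d_s\leq352$. Consequently $f^{2,1}(Y,w)\leq175$.
\end{theorem}

Following Borcherds, Katzarkov, Pantev, and Shepherd-Barron \cite{bkps}, we will evaluate a restriction of Borcherds' form of weight 12 on the periods. By \cite[Corollary 1.13.5]{nik}, we can write $P\oplus E_8\cong U\oplus K$, where $K$ is negative definite of rank at most 25. Any lattice in the genus of $K$ is the orthogonal complement of a primitive embedding $L\subset II_{2,26}$. The monodromy extends to $II_{2,26}$ by the identity on this complement. Choose $K$ in its genus so that its number $\nu$ of roots is minimal.

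\begin{lemma}\label{lem:siegel}
Either $\nu\leq387$, or $K$ is unimodular of rank 16.
\end{lemma}
\begin{proof}
Let $m$ be the rank of $K$ and $\Delta$ the absolute value of its determinant. A simply laced root system of rank at most 14 has at most 364 roots. If $K$ is unimodular of rank 24, it is the Leech lattice. So assume that $m\geq15$ and $\Delta>1$. By Siegel's formula \cite{sie}, a weighted mean of the number of roots over the genus is
\[
\frac{(2\pi)^{m/2}}{\Gamma(m/2)}\,\Delta^{-1/2}\prod_p\mu_p .
\]
The first factor is less than 518. The density $\mu_p$ is $p^j$ times the probability that $-v^2/2\equiv1\bmod p^j$, where $j=3$ for $p=2$ and $j=1$ otherwise. Let $m_p$ be the rank of the bilinear form modulo $p$. Expanding in Gauss sums gives $\mu_p\leq1+(p^j-1)p^{-m_p/2}$. Since $p^{m-m_p}$ divides $\Delta$, the prime $p$ contributes a factor of at most
\[
p^{-(m-m_p)/2}+(p^j-1)p^{-15/2}.
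\]
The second term is less than $0.0387$ for $p=2$, and its sum over odd $p$ is less than $0.0006$. Some prime has $m_p<m$, so the mean is less than $518\cdot0.746\cdot1.001<387$.
\end{proof}

The next lemma uses that $D$ is projective and has smooth components.

\begin{lemma}\label{lem:two}
If $L\cong II_{2,10}$, then $\lambda_\infty^2\neq2$.
\end{lemma}
\begin{proof}
Suppose that $\lambda^2=2$ at $\infty$. Then $D$ has three components $X_i$, three double curves and two triple points. The vectors of square 2 in $\delta^\perp/\delta=U\oplus E_8$ form one orbit. So there is a root $\eta\in L\cap\delta^\perp$ whose image is orthogonal to $\lambda$ and congruent to $\lambda$ modulo 2.

The integral numerically Cartier classes on $D$ map onto $(H\cap\{\delta,\lambda\}^\perp)/\delta$, preserving the intersection form. The kernel is spanned by the classes $\OO(X_i)|_D$ \cite[\S3]{ae}. Let $\beta$ be a rational numerically Cartier class over $\eta/2$. Then $\sum\beta_i^2=-1/2$, and $\beta$ pairs integrally with all integral numerically Cartier classes. An ample class $A$ on $Z$ restricts to an element of $P$, so $\sum A\cdot\beta_i=0$. The matrix $(A\cdot X_i\cdot X_j)$ is, up to sign, the Laplacian of a connected weighted graph. We may therefore adjust $\beta$ by the kernel so that $A\cdot\beta_i=0$ for each $i$.

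The lattice $\bigoplus\Pic(X_i)$ is unimodular, and the orthogonal complement of the numerically Cartier classes is rationally spanned by the $C_{ij}-C_{ji}$. So there are rational $p_{ij}\in[0,1]$ with $p_{ij}+p_{ji}=1$ such that each $\xi_i=\beta_i+\sum p_{ij}C_{ij}$ is integral. The two triangles have sums $p$ and $3-p$, for some $p\in[0,3]$. Lemma \ref{lem:rr} gives
\[
\sum_i\chi(-\xi_i)=2-\left(p-\tfrac32\right)^2.
\]
This is an integer, so $p\in\{\frac12,\frac32,\frac52\}$.

Now $\chi(-\xi_i)\leq h^0(-\xi_i)+h^0(\xi_i-C_i)$. Intersecting with $A$ shows that the right side is at most 1, and that it is zero unless the $p_{ij}$ at $i$ are all 0 or all 1. At least one vertex must be of this exceptional form, which forces $1\leq p\leq2$. So $p=\frac32$, and two vertices are exceptional. Then all the $p_{ij}$ are integers, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:175}}
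Borcherds \cite{bor} constructed a holomorphic form for $O^+(II_{2,26})$ of weight 12 and character $\det$, whose divisor is the reduced sum of the root hyperplanes. Its Fourier expansion at a zero-dimensional cusp is supported on positive multiples of Leech vectors. Thus each exponent $\varrho\in II_{1,25}$ is isotropic, lies in the closed positive cone, and is orthogonal to no root.

Divide this form by the linear forms of the positive roots of $K$, and restrict it to $L$. The result $\Psi$ has weight $W=12+\nu/2$ and character $\det$, and it vanishes only on hyperplanes $\eta^\perp$ with $0\neq\eta\in L$ \cite{bkps}. Being a normal derivative of Borcherds' form, $\Psi$ has a Fourier expansion whose exponents are restrictions of the $\varrho$.

If $\eta\in L$ and $(\omega,\eta)\equiv0$, then the monodromy orbit of $\eta$ spans a negative definite space. By Proposition \ref{prop:periods}, $\eta$ is invariant, so $\eta=0$. Hence $Q(t)=\Psi(\omega(t))^2$ is a nonzero holomorphic function on $\C\setminus\Sigma$. Put $m_s=\min_\varrho(\varrho,\lambda_s)\geq0$ in types II and III, and $m_s=0$ in type I. The form $\Psi$ is homogeneous of degree $-W$. By (\ref{eq:orbit}), $Q$ is therefore a polynomial with
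\[
\deg Q\leq2(W-m_\infty),\qquad\ord_sQ\geq2W(1-c_s)+2m_s.
\]
If $s$ is of kind (a) with $d_s=1$, then $\det T_s=-1$. So $\Psi(\omega)$ changes sign around $s$, and $Q(s)=0$.

Suppose that $W\leq20$. Then the points of kind (a) contribute at most 40 to $\sum d_s$. By Proposition \ref{prop:cusp} there are at most 10 other points, each with $d_s\leq21$. So $\sum d_s\leq250$.

Now let $W\geq21$. Then $d_s\leq\ord_sQ$ for every $s$. In case (b), this holds because $\lambda_s$ is integral and orthogonal to a root of $K$, so that $m_s\geq1$. In cases (c) and (d), we have $\ord_sQ\geq W/3$ and $\ord_sQ\geq W$ respectively. It remains to prove that $W-m_\infty\leq176$.

Let $\lambda=\lambda_\infty$, and let $R'\subset II_{1,25}$ be a root system orthogonal to $\lambda$, whose components have ranks $n_i$ and Coxeter numbers $h_i$. The projection of $\varrho$ to the span of $R'$ is a regular integral weight, so it is at least as long as the Weyl vector. Since $\varrho^2=0$, we get
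\begin{equation}\label{eq:weyl}
m_\infty^2\geq\lambda^2\sum_i\frac{n_ih_i(h_i+1)}{12}.
\end{equation}
Take for $R'$ the roots of $K$. Then $\sum n_ih_i=\nu$ and $\sum n_i\leq25$, so $m_\infty\geq\nu/\sqrt{150}$. If $\nu\leq387$, this gives $W-m_\infty<175$.

By Lemma \ref{lem:siegel}, the remaining case is $L=II_{2,10}$, where we may take $K=E_8^2$. Then $W=252$, and each copy of $E_8$ contributes 620 to the sum in (\ref{eq:weyl}). By Lemma \ref{lem:two}, $\lambda^2\geq4$. If $\lambda^2\geq6$, then $m_\infty^2\geq7440>76^2$. If $\lambda^2=4$, then the complement of $\lambda$ in $II_{1,9}$ is $D_9$ or $E_8\oplus\langle-4\rangle$. Its roots contribute a further 204 or 620, so $m_\infty^2\geq4\cdot1444=76^2$. In all cases $W-m_\infty\leq176$.\qed

\section{Examples}\label{sect:ex}

\subsection{Toric hypersurfaces attaining the bounds}
Let $\Delta\subset\R^4$ be a lattice polytope containing 0. Let $z$ be the last coordinate of the torus, and let $v$ be the exponent of $z^{-1}$. Suppose that $\Delta+[0,v]$ and the projection of $\Delta$ along $v$ are reflexive. A maximal projective crepant resolution of the toric variety of $\Delta+[0,v]$ is singular only at torus fixed points \cite{bat94}. A general hypersurface $Z$ with Newton polytope $\Delta$ is therefore smooth and transverse to the toric strata. The function $w=1/z$ extends to a morphism $f:Z\to\PP^1$ with anticanonical K3 fibers. Since $R^2f_*\OO_Z=\OO(-1)$, we have $h^{i,0}(Z)=0$ for $i>0$.

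The poles of $w$ are simple. They lie on the divisors of the lattice points in
\[
\Theta=\{n:\langle v,n\rangle=-1,\ \langle\Delta,n\rangle\geq0\}.
\]
In both examples below, $\Theta$ is a triangle which vanishes on an edge of $\Delta$. So $D$ has a triple point, and $(Z,f)$ is a type III compactification by Kulikov's classification.

\begin{proposition}\label{prop:sharp}
There is a type III compactification with $f^{1,1}=52$, and there is one with $f^{2,1}=175$.
\end{proposition}
\begin{proof}
First let $\Delta$ be the Newton polytope of $a+b+c+c^{-1}+z/(abc^3)$. Its vertices, together with $v$, form a nef partition of the fan of $\PP(\OO\oplus\OO(3))$ over $\PP^3$. Hence $\Delta+[0,v]$ is reflexive \cite{bori}. The triangle $\Theta$ vanishes on the edge joining $c$ to $c^{-1}$.

The toric divisors over $w=0$ correspond to the lattice points $n$ with $n_z\leq-1$ and $\langle\Delta,n\rangle\geq-1$. Add 1 to the values of $n$ on $a$, $b$ and $z/(abc^3)$. This gives an arbitrary triple of nonnegative integers with sum at most $2-3n_c$, where $n_c\in\{-1,0\}$. The divisor meets $Z$ exactly when $n$ takes the value $-1$ on at least two vertices of $\Delta$. For $n_c=-1$, the triple must have a zero entry, which leaves $56-10=46$ triples. For $n_c=0$, it must have two zero entries, which leaves 7. So $w^{-1}(0)$ has at least 53 components, and $f^{1,1}=52$ by Theorem \ref{thm:52}.

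Next let $p(u,x,y,z)$ be a general polynomial whose Newton polytope has vertices
\[
u^7,\quad x^3,\quad y^2,\quad u^2x^2,\quad z^4x^2,\quad z^{14},\quad z^{42},
\]
and let $\Delta$ be the Newton polytope of $p/(uxy)$. The monomials $u^ix^jy^kz^l$ of $p$ are those with nonnegative exponents and
\[
l+2i+4j+6k\geq12,\qquad l+2i+5j+7k\geq14,\qquad l+6i+14j+21k\leq42.
\]
Adding $[0,v]$ relaxes the three lower bounds on $l$ by 1 and creates the facet $6i+14j+21k=42$. Every facet is then at lattice distance 1 from $uxy$, so the sum is reflexive. The triangle $\Theta$ is spanned by the three lower bounds on $l$, and it vanishes on the edge joining $y^2$ to $u^2x^2$.

We count critical points of $w$ by homogenizing $p$ to degree 42 in $\PP(1,1,6,14,21)$. By B\'ezout's theorem, the equations $p=p_u=p_x=p_y=0$ have
\[
\frac{42\cdot36\cdot28\cdot21}{6\cdot14\cdot21}=504
\]
solutions, provided that the solutions are isolated. Away from $z=0$, the monomials $z^{42},z^{36}u,z^{28}x,z^{21}y$ make the four conditions independent at every point. So for general $p$ these solutions are isolated and lie in the torus. On $z=0$, only $u^7,x^3,y^2,uxy,u^2x^2$ remain. The only solution there is the origin, which is a cusp $T_{2,3,7}$ of $p|_{z=0}$. By the L\^e--Teissier formula, its multiplicity is $11+\mu(p)$.

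Complete the square in $y$. This leaves a general function whose Newton diagram has vertices $z^{14},u^7,x^3,u^2x^2,z^4x^2$. Kouchnirenko's formula \cite{kou} gives
\[
\mu(p)=276-(98+40+20)+(14+7+3)-1=141.
\]
So $w$ has $504-152=352$ isolated critical points in the torus, counted with multiplicity. Thus $2f^{2,1}+2=h^3(Y,V)\geq352$, and $f^{2,1}=175$ by Theorem \ref{thm:175}.
\end{proof}

\subsection{A model with no topological mirror}
The last example comes from the classical desmic pencil of quartic surfaces.

\begin{proposition}\label{prop:desmic}
There is a type III compactification with $f^{1,1}=6$ and $f^{2,1}=1$. No smooth projective threefold satisfies (\ref{eq:mirror}) for this model.
\end{proposition}
\begin{proof}
Consider the pencil in $\PP^3$ which contains the three tetrahedra
\[
(x_0^2-x_1^2)(x_2^2-x_3^2),\qquad(x_0^2-x_2^2)(x_1^2-x_3^2),\qquad(x_0^2-x_3^2)(x_1^2-x_2^2).
\]
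Its base locus consists of 16 lines. They meet in fours at the 4 coordinate points and the 8 points $(1:\pm1:\pm1:\pm1)$, where every member has multiplicity 2. Blow up these 12 points, and then the 16 lines, which have become disjoint. Placing one tetrahedron over $\infty$, we obtain a type III compactification in which all exceptional divisors are horizontal.

Any member other than the tetrahedra is the preimage, under the squaring map, of an irreducible quadric cone with vertex $(1:1:1:1)$. The coordinate planes cut this cone in four distinct smooth conics, so the preimage is irreducible. Hence $f^{1,1}=3+3=6$. We have $\chi(Z)=4+2\cdot28=60$ and $\chi(D)=28$. Therefore
\[
2f^{1,1}-2f^{2,1}-2=\chi(Y)-\chi(V)=8,
\]
and $f^{2,1}=1$.

A threefold $X$ satisfying (\ref{eq:mirror}) would have $b_2=1$, $h^{2,1}=6$ and $c_1c_2=24\chi(\OO_X)=24$. The last equality rules out $K_X\equiv0$, and by Yau's inequality it rules out $K_X$ being ample. So $X$ would be Fano of Picard rank 1. For such threefolds, $h^{2,1}\in\{0,2,3,5,7,10,14,20,21,30,52\}$ \cite{ip}.
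\end{proof}

\end{document}
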